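# Computational Limits of Reordering Noisy Toeplitz Matrices: Lower Bounds from Planted Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares reorders a noisy permuted monotone Toeplitz matrix of order $n$ with squared Frobenius error $O(n\log n)$ and failure probability $e^{-n}$. Cai and Ma conjectured that this model has a statistical–computational gap. The evidence so far concerns low-degree polynomials. We prove conditional lower bounds for all polynomial-time algorithms. Under the partite planted clique hypothesis, for every $\tau\in(0,1]$ there is $\beta>0$ such that no efficient estimator attains squared error $n^{1+\beta}$ with failure probability $\exp(-n^\tau)$. This holds with Gaussian noise and a known Toeplitz matrix. A polynomial gap also holds for the expected risk once $n^\alpha$ items may carry no signal, for any $\alpha>0$. With $n^{1-o(1)}$ such items, the ordinary planted clique hypothesis determines the best efficient rate, $n^{3/2+o(1)}$. The main tool is a pseudorandomness theorem for planted graphs that cover almost all vertices.

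## I. Introduction

In noisy matrix reordering, or seriation, one observes
$$Y=\Pi\Theta\Pi^\top+Z, \tag{1}$$
where $\Theta$ is a structured symmetric $n\times n$ matrix, $\Pi$ is an unknown permutation matrix, and $Z$ is symmetric noise. We take the entries of $Z$ above the diagonal to be independent $N(0,1)$. The diagonals of $\Theta$ and $Z$ carry no information and are set to zero.

Cai and Ma [1] showed that least squares is rate-optimal when $\Theta$ is monotone and Toeplitz. The polynomial-time methods they analyzed need a much stronger signal. They conjectured that a gap is unavoidable, and pointed to the planted clique reductions known for other problems. To our knowledge, no such reduction has been found for (1). We give one, for estimators whose failure probability is stretched-exponentially small.

### A. Monotone Toeplitz Matrices and Silent Items

Let $\mathcal T_n$ be the set of matrices $\Theta_{ij}=\theta_{|i-j|}$ with $\theta_0=0$ and $1\ge\theta_1\ge\dots\ge\theta_{n-1}\ge0$. Such matrices model similarities between cells along a developmental path, or between fragments of a genome [1]. Our hard instances are multiples of the band matrix
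$$(B_{n,K})_{ij}=\mathbf 1\{0<|i-j|\le K\},\qquad K=o(n).$$
They also satisfy the ridge condition imposed in [1].

We also consider a larger model in which a few items, such as failed measurements, produce only noise. For $S\subseteq[n]$, let $\Theta^S$ be $\Theta$ with the rows and columns in $S$ set to zero. We call the items in $S$ *silent*, and put
$$\mathcal M_n(m)=\{\Pi\Theta^S\Pi^\top:\ \Theta\in\mathcal T_n,\ |S|\le m,\ \Pi\text{ a permutation matrix}\}.$$
The observation is $Y=M+Z$ with $M\in\mathcal M_n(m)$. Model (1) is the case $m=0$.

### B. Loss Function and Hardness Hypotheses

We leave the permutation unrestricted and use the reordering loss $\|\widehat\Pi\Theta\widehat\Pi^\top-\Pi\Theta\Pi^\top\|_F^2$, as in [1, Section VIII]. Our lower bounds concern the error $\|\widehat M-M\|_F^2$ of an arbitrary estimator that knows $\Theta$. Taking $\widehat M=\widehat\Pi\Theta\widehat\Pi^\top$ shows that they cover the reordering loss.

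A procedure is *efficient* if it is computed by randomized circuits of size $n^{O(1)}$. This includes every randomized polynomial-time algorithm. Real inputs are read to polynomially many bits. All our sampling steps can be performed to total variation accuracy $2^{-n}$, and we suppress these errors.

The *advantage* of a test between two laws is the absolute difference of its acceptance probabilities.

**Hypothesis PC (Planted clique).** Compare $G(N,1/2)$ with the same graph in which a uniformly random set of $k$ vertices is made a clique. For all $\eta,C>0$, the largest advantage over $k\le N^{1/2-\eta}$ and circuits of size $N^C$ tends to zero as $N\to\infty$.

**Hypothesis PPC (Partite planted clique).** The same holds when $N=kq$, the vertex set is $[k]\times\mathbb Z_q$, and the clique has one independent uniform vertex in each part $\{a\}\times\mathbb Z_q$.

PPC is the $k$-partite hypothesis of Brennan and Bresler [5], stated here for circuits.

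### C. Main Results and Contributions

1. (A gap in the Toeplitz model) Under PPC, efficient estimators are polynomially worse than least squares in model (1) at every failure probability $\exp(-n^\tau)$ with $0<\tau<3/2$. At failure probability $e^{-n}$, their squared error is at least $n^{5/4-o(1)}$, against $O(n\log n)$ for least squares. Under PC it is at least $n^{9/8-o(1)}$.

2. (A gap in expected risk) Under PPC, the expected risk over $\mathcal M_n(n^\alpha)$ has a polynomial gap for every $\alpha>0$.

3. (The exact exponent) Under PC, the best efficient risk over $\mathcal M_n(m)$ is $n^{3/2+o(1)}$ whenever $m=n^{1-o(1)}$.

4. (Pseudorandomness) Under PPC, a weakly planted graph of maximum degree $n^{1/4-\delta}$ is indistinguishable from independent noise if its components have suitably decreasing sizes. The components may cover all but $o(n)$ vertices.

We do not prove a gap for the expected risk when $m=0$. Section V explains the obstacle.

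### D. Related Works

The closest work is by Berenfeld, Carpentier and Verzelen [2]. They give an efficient algorithm for model (1) with Frobenius error $n^{3/4}$ up to logarithms. They prove a matching lower bound for low-degree polynomials, in a latent position model and in a variant of the Toeplitz model. Mao, Wein and Zhang [3] find the low-degree thresholds for planted dense cycles. Under Lipschitz-type assumptions, which exclude narrow bands, efficient seriation is minimax optimal [4].

Kothari, Vempala, Wein and Xu [8] reduce planted clique to the recovery of many disjoint cliques, by generating all cliques but one. We use this idea in Section VI-C. Their result does not reach model (1), because cutting a band into cliques destroys a constant fraction of its edges. They also record a hybrid argument, due to Bresler, for a constant number of cliques.

We need a hybrid argument with polynomially many steps, and hence a very small advantage at each step. Hirahara and Shimizu [9] and Nagda and Raghavendra [10] showed how to derive small advantages from planted clique. Lemma 3 adapts the argument of [10].

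The two elementary maps in Lemma 6 are versions of the cloning and Gaussianization devices in [6], [7]. Georgiev and Hopkins [11] earlier derived computational gaps from very high success probability, for private estimators.

### E. Organization

Section II gives two upper bounds for comparison. Section III states the lower bounds, and Section IV states the pseudorandomness theorem. Section V discusses what remains open. The main results are proved in Section VI and the technical results in Section VII.

### F. Notation

We identify a graph with its adjacency matrix. We write $e(H)$ for its number of edges and $H[U]$ for the subgraph induced on $U$. The letter $e$, as an index, ranges over unordered pairs. The complete graph on $U$ is $J_U$, and $J=J_{[n]}$. The relabeling of a matrix $A$ by a permutation $\pi$ is $A^\pi$.

Let $A$ be symmetric, with zero diagonal and entries in $[-1,1]$. Then $\mathsf P_A$ is the law of independent signs $X_e\in\{\pm1\}$ with means $A_e$. The mixture of $\mathsf P_{A^\pi}$ over a uniform $\pi$ is $\mathsf P_A^*$. Thus $\mathsf P_0$ is an Erdős–Rényi graph of density $1/2$, written with signs.

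We write $\mathsf P\approx\mathsf Q$ if every efficient test has advantage $o(1)$. All objects depend on $n$, and inequalities are asserted for sufficiently large $n$.

## II. Statistical Limit and a Spectral Benchmark

Let $\widehat M^{lse}$ minimize $\|Y-M'\|_F$ over $M'\in\mathcal M_n(m)$. Let $\widehat M^{svt}$ be obtained by soft-thresholding the singular values of $Y$ at $3\sqrt n$. The second estimator is efficient. The following bounds come from standard arguments; compare [1], [2], [12].

**Proposition 1 (Upper bounds).** *There is an absolute constant $C$ such that, for all $m$, all $M\in\mathcal M_n(m)$ and all $t>0$, each of the following holds with probability at least $1-e^{-t}$:*
$$\|\widehat M^{lse}-M\|_F^2\le C(n\log n+t),\qquad \|\widehat M^{svt}-M\|_F^2\le C(n^{3/2}\log n+t).$$
*When $m=0$, the first bound also holds for the reordering loss of the least squares permutation.*

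Thus least squares keeps its rate $n\log n$ with any number of silent items, and with failure probability as small as $e^{-n}$.

## III. Computational Limits for Matrix Reordering

### A. The Toeplitz Model

**Theorem 1 (Gap at high confidence).** *Let $0<\tau<3/2$ and $\beta>0$. Assume either*

- *PPC and $\beta<\max\{\tau/5,\ (2\tau-1)/4\}$, or*
- *PC and $\beta<(6\tau-5)/8$.*

*Then there is a band matrix $\Theta=\theta B_{n,K}\in\mathcal T_n$ with the following property. In model (1) with uniformly random $\Pi$, every efficient estimator satisfies*
$$\Pr\big(\|\widehat M-\Pi\Theta\Pi^\top\|_F^2>n^{1+\beta}\big)>\exp(-n^\tau).$$

At the same failure probability, least squares has squared error $O(n\log n+n^\tau)$. The theorem therefore gives a polynomial gap for every $\tau\in(0,3/2)$ under PPC, and for every $\tau\in(5/6,3/2)$ under PC.

### B. The Model with Silent Items

**Theorem 2 (Gap with few silent items).** *Let $0<\alpha<1$ and $\beta>0$. Assume either*

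- *PPC and $\beta<\max\{\alpha/4,\ \alpha-1/2\}$, or*
- *PC and $\beta<3\alpha-5/2$.*

*Then there are $K=o(n)$ and $\theta\le1$ with $\theta^2K=n^\beta$, and a set $S$ with $|S|\le n^\alpha$, such that the following holds. Let $M=\theta\,\Pi B_{n,K}^S\Pi^\top$ with $\Pi$ uniform. Then $\|M\|_F^2=(2+o(1))n^{1+\beta}$, and for every efficient estimator and every fixed $c\in(0,1)$,*
$$\Pr\big(\|\widehat M-M\|_F^2\le(1-c)\|M\|_F^2\big)\to0. \tag{2}$$

On these instances no efficient method improves appreciably on $\widehat M=0$, while least squares has vanishing relative error. Letting $\alpha$ approach one and using Proposition 1 gives matching exponents.

**Corollary 1 (Exact efficient rate).** *Assume PC and let $m=n^{1-o(1)}$. Every efficient estimator satisfies*
$$\sup_{M\in\mathcal M_n(m)}\mathbb E\|\widehat M-M\|_F^2\ge n^{3/2-o(1)}.$$
*Singular value thresholding has risk $O(n^{3/2}\log n)$ on this class, and least squares has risk $O(n\log n)$.*

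## IV. Pseudorandomness of Nearly Spanning Graphs

A planted clique is hidden among vertices that carry no signal. When $\alpha$ is small, Theorem 2 allows almost none of these. We therefore cut the band into pieces of decreasing length and hide each piece among the later ones. Only the last and shortest piece has to be hidden among silent items. The argument applies to any graph with such a decomposition.

**Theorem 3 (Pseudorandomness).** *Assume PPC and fix $\epsilon>0$. Let $H$ be a graph on $[n]$ with maximum degree at most $D$, where $D\ge1$. Suppose $[n]$ is partitioned into nonempty sets $V_1,\dots,V_{r+1}$ and every edge lies inside one of $V_1,\dots,V_r$. Put $x_j=|V_j|+\dots+|V_{r+1}|$, and suppose*
$$D^2|V_j|\le x_j\,n^{-\epsilon},\qquad j=1,\dots,r. \tag{3}$$
*Let $p=e(H)/\binom n2$ and $0<\lambda\le n^{-\epsilon}$. Then every efficient test between $\mathsf P^*_{\lambda H}$ and $\mathsf P_{\lambda pJ}$ has advantage at most*
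$$\frac1n+\frac{C_\epsilon D^2}{\sqrt{|V_{r+1}|}}.$$

The bound vanishes once slightly more than $D^4$ vertices are left over. It applies to bands of width up to $n^{1/4-\delta}$ after $o(n)$ items are silenced. The exponent $1/4$ agrees with the low-degree detection threshold for dense cycles of constant density, above which signed triangle counts succeed [3].

The proof replaces the pieces by independent noise one at a time, beginning with the shortest. We first show that one piece is as hard to detect as a planted clique. We then show that, at a slightly smaller amplitude, no efficient test does appreciably better than constant-degree polynomials. Each replacement preserves the expected number of edges, and this makes the constant-degree advantages summable.

## V. Discussion

The expected risk over $\mathcal M_n(0)$ remains open. Our results leave room for an efficient estimator that attains the least squares rate with probability $1-n^{-10}$. Under PPC, such an estimator would have to fail when $n^\alpha$ suitably placed items are silenced, however small $\alpha$ is.

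The obstacle can be described heuristically. When $\theta^2K\gg\log n$, anyone who knows $K$ consecutive items can locate the items next to them by summing entries, and can continue along the band. Our reductions generate part of the signal themselves. They must therefore cut the band between that part and the hidden part. Silent items make these cuts, and high confidence forces an estimator to tolerate them.

We do not claim that the exponents are sharp outside the setting of Corollary 1. The low-degree bounds in [2] suggest that the efficient rate is $n^{3/2+o(1)}$ throughout. It would also be of interest to replace PPC by PC for small $\alpha$ and $\tau$.

## VI. Proof of Main Results

The lemmas stated in this section are proved in Section VII.

### A. Proof of Theorem 1

We deduce the theorem from Theorem 2. Choose $\alpha<\min\{1,\tau-\beta\}$ as follows.

- Under PPC with $\beta<(2\tau-1)/4$, take $\alpha>\beta+1/2$.
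- In the remaining PPC case, $(2\tau-1)/4\le\beta<\tau/5$. This forces $\beta<1/6$, and we take $\alpha>4\beta$.
- Under PC, take $\alpha>(2\beta+5)/6$.

Each choice is possible, and Theorem 2 supplies $K$, $\theta$ and $S$. Put $M=\theta\Pi B_{n,K}\Pi^\top$ and $M'=\theta\Pi B^S_{n,K}\Pi^\top$. Then
$$\sum_e(M_e-M'_e)^2\le2K\theta^2|S|\le2n^{\alpha+\beta}=o(n^{1+\beta}).$$

Let $\Pr$ and $\Pr'$ be the joint laws of $\Pi$, $Y$ and the estimator's coins when the mean is $M$ and $M'$, respectively. Let $\mathcal E$ be the event $\|\widehat M-M\|_F^2>n^{1+\beta}$. By (2) with $c=1/4$ and the triangle inequality, $\Pr'(\mathcal E)\to1$.

The likelihood ratio of $\Pr'$ to $\Pr$ has second moment $\exp\{\sum_e(M_e-M_e')^2\}$. Since $\alpha+\beta<\tau$, the Cauchy–Schwarz inequality gives
$$\Pr(\mathcal E)\ge{\Pr}'(\mathcal E)^2\exp(-2n^{\alpha+\beta})>\exp(-n^\tau).\qquad\blacksquare$$

### B. Proof of Theorem 2 for $\beta<\alpha/4$

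In all cases of the theorem we put $H=B^S_{n,K}$, $D=2K$ and $\theta=(n^\beta/K)^{1/2}$. Since $K$ and $|S|$ will be $o(n)$, the graph $H$ has $h=(1+o(1))Kn$ edges. This gives the stated value of $\|M\|_F^2$.

Let $\gamma_n$ be the probability in (2). The next lemma converts an estimator into a set of proposed edges that can be checked against held-out data.

**Lemma 1 (Validation).** *Let $0<\lambda\le1$, $\theta\le\lambda/(2\log n)$ and $C_1=512/c^3$. There is an efficient procedure that maps a sign matrix $X$ to a graph $\widehat H$ of maximum degree at most $C_1D$ and to numbers $\xi_e$, with the following properties.*

*(a) If $X\sim\mathsf P_{\lambda H^\pi}$ with $\pi$ uniform, then $\widehat H$ contains at least $ch/8$ edges of $H^\pi$ with probability at least $\gamma_n-o(1)$.*

*(b) Let $X\sim\mathsf P_A$ for a fixed $A$ with entries in $[0,1]$, and fix $U\subseteq[n]$. Put $T_U=\sum_{e\in\widehat H[U]}\xi_e$ and $a_U=\sum_{e\in\widehat H[U]}A_e$. Then for $t>0$,*
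$$\Pr\big(a_U/3-t\le T_U\le a_U+t\big)\ge1-C_1D|U|/t^2.$$

Fix $\epsilon>0$ with $4\beta+14\epsilon<\alpha$, and set
$$\lambda=n^{-\epsilon},\qquad K=\lceil n^{\beta+3\epsilon}\rceil,\qquad x_*=K^4n^{2\epsilon}.$$
Then $\theta\le n^{-3\epsilon/2}\le\lambda/(2\log n)$.

Scan the positions $1,\dots,n$ from left to right. While the number $x$ of remaining positions is at least $x_*$, let the next $\lfloor x/(D^2n^\epsilon)\rfloor$ positions form a set $V_j$. This set has more than $K$ positions; silence its last $K$. When fewer than $x_*$ positions remain, let them form $V_{r+1}$ and silence them all.

No edge of $H$ leaves a set $V_j$, condition (3) holds, and $|V_{r+1}|\ge x_*/2$. Each step removes at least a fraction $1/(2D^2n^\epsilon)$ of the remaining positions. Hence $r\le2D^2n^\epsilon\log n$, and
$$|S|\le x_*+rK=O(n^{4\beta+14\epsilon})\le n^\alpha.$$
Theorem 3 now gives $\mathsf P^*_{\lambda H}\approx\mathsf P_{\lambda pJ}$.

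Consider the test that accepts when $T_{[n]}\ge c\lambda h/48$. Apply Lemma 1(b) with $t=c\lambda h/100$. Its exceptional probability is $O(1/(\lambda^2Kn))=o(1)$.

Under $\mathsf P^*_{\lambda H}$, the event in Lemma 1(a) implies $a_{[n]}\ge c\lambda h/8$. The test therefore accepts with probability at least $\gamma_n-o(1)$. Under $\mathsf P_{\lambda pJ}$ we have $a_{[n]}\le\lambda pC_1Dn=o(\lambda h)$, so it accepts with probability $o(1)$. Thus $\gamma_n\to0$. $\blacksquare$

### C. Proof of Theorem 2 in the Remaining Cases

Here we use pieces of equal length. We need two ways of obtaining one piece from a planted clique.

**Lemma 2 (Embedding).** *Fix $\epsilon>0$.*

*(a) Assume PPC. There is a constant $\mu=\mu(\epsilon)\in(0,1/2]$ with the following property. Let $H_0$ be a graph on $x\le n$ vertices with maximum degree at most $D$, where $D\ge1$. If $\max\{e(H_0),D^2\}\le xn^{-\epsilon}$, then $\mathsf P^*_{\mu H_0}\approx\mathsf P_0$.*

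*(b) Assume PC. Let $N\ge n^\epsilon$, $K+1\le N^{1/2-\epsilon}$ and $\ell N\le n$. Let $H_0$ be $B_{\ell(K+1),K}$, padded with isolated vertices to order $\ell N$. Then $\mathsf P^*_{H_0/(4\ell)}\approx\mathsf P_0$.*

Suppose that $x\ge L\ge2K$ and $\lambda$ satisfy
$$3x+\frac{nK}{L}\le n^\alpha,\qquad \frac{\lambda^2KL^2}{x}\to\infty,\qquad \theta\le\frac{\lambda}{2\log n}. \tag{4}$$
Suppose also that $\mathsf P^*_{\lambda H_0}\approx\mathsf P_0$, where $H_0$ is $B_{L,K}$ padded to order $x$. We first show that these conditions imply (2), and then choose the parameters.

*The reduction.* Lay out $r=\lfloor(n-x)/(L+K)\rfloor$ stretches of $L$ positions, each followed by $K$ silent positions. Silence all remaining positions. Then $x\le|S|\le3x+nK/L\le n^\alpha$. The graph $H$ consists of isolated vertices and $r$ copies of $B_{L,K}$, each with $h_0\ge KL/2$ edges.

Let $U_0$ consist of the first stretch and $x-L$ silent positions. Given a sign matrix of order $x$, place it on the pairs inside $U_0$. Draw all other entries independently with means $\lambda H_e$. Relabel all $n$ vertices uniformly at random, and let $U$ be the image of $U_0$. Run the procedure of Lemma 1 on the resulting matrix, and accept if $T_U\ge c\lambda h_0/96$.

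Apply Lemma 1(b) conditionally on the relabelings, with $t=c\lambda h_0/200$. By (4), its exceptional probability is $o(1)$. If the input has law $\mathsf P_0$, then $a_U=0$, so we accept with probability $o(1)$.

If the input has law $\mathsf P^*_{\lambda H_0}$, the constructed matrix has law $\mathsf P_{\lambda H^\pi}$ with $\pi$ uniform. Given $H^\pi$, the copy lying in $U$ is uniform among the $r$ copies and independent of $\widehat H$. Indeed, automorphisms of $H$ permute the copies transitively, and the procedure that produces $\widehat H$ does not see $U$.

On the event in Lemma 1(a), at least a fraction $c/16$ of the copies have $ch_0/16$ or more edges in $\widehat H$. If the copy in $U$ is one of these, then $a_U\ge c\lambda h_0/16$. We therefore accept with probability at least $c\gamma_n/16-o(1)$. Hence $\gamma_n\to0$.

*Parameters under PPC.* Let $\beta<\alpha-1/2$. For a sufficiently small $\epsilon>0$, take
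$$\lambda=\mu(\epsilon),\qquad K=\lceil n^{\beta+\epsilon}\rceil,\qquad x=\lfloor n^\alpha/4\rfloor,\qquad L=\lfloor x/(Kn^\epsilon)\rfloor.$$
Since $2\beta<2\alpha-1<\alpha$, we have $D^2\le xn^{-\epsilon}$ and $L\ge2K$. Also $e(H_0)\le KL\le xn^{-\epsilon}$, so Lemma 2(a) applies. The conditions in (4) follow from
$$\frac{nK}{L}=O(n^{1+2\beta+3\epsilon-\alpha})=o(n^\alpha),\qquad \frac{KL^2}{x}\asymp n^{\alpha-\beta-3\epsilon},\qquad \theta\le n^{-\epsilon/2}.$$

*Parameters under PC.* Let $\beta<3\alpha-5/2$, so that $\alpha>5/6$. Fix $0<\delta<1/20$ with $\beta+\delta<3\alpha-5/2$. Take
$$\ell=\lceil4n^{1-\alpha}\rceil,\qquad N=\lfloor n^\alpha/(4\ell)\rfloor,\qquad K=\lceil n^{\alpha-1/2-\delta}\rceil,$$
and put $x=\ell N$, $L=\ell(K+1)$ and $\lambda=1/(4\ell)$. Since $N\asymp n^{2\alpha-1}$, Lemma 2(b) applies with a sufficiently small $\epsilon$. Both $x$ and $nK/L$ are at most $n^\alpha/4$. The other conditions in (4) follow from
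$$\frac{\lambda^2KL^2}{x}\asymp n^{2\alpha-3/2-3\delta},\qquad \frac{\theta^2}{\lambda^2}\asymp n^{\beta+\delta-3\alpha+5/2}.\qquad\blacksquare$$

### D. Proof of Theorem 3

For a set $F$ of pairs, write $A_F=\prod_{e\in F}A_e$. Define
$$\Lambda_d(A)^2=\sum_{1\le|F|\le d}\big(\mathbb E_\pi (A^\pi)_F\big)^2,$$
where $\pi$ is a uniform permutation of the index set of $A$.

**Lemma 3 (Amplification).** *Fix $\eta>0$ and let $d=\lceil4/\eta\rceil$. Let $A$ have order at most $n$ and entries in $[-1/2,1/2]$, and suppose $\mathsf P^*_A\approx\mathsf P_0$. If $0<s\le n^{-\eta}$, then every efficient test between $\mathsf P^*_{sA}$ and $\mathsf P_0$ has advantage at most $n^{-2}+\Lambda_d(A)$.*

**Lemma 4 (Constant-degree bound).** *Let $A$ be symmetric of order $x\ge4d$, with zero diagonal and entries in $[-1,1]$. Suppose that*
$$\sum_{i,j}A_{ij}=0,\qquad \max_i\sum_j|A_{ij}|\le b,\qquad \sum_{i,j}|A_{ij}|\le w,$$
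*where $1\le b\le w\le x$ and $b^2\le x$. Then $\Lambda_d(A)\le C_d\,bw/x^{3/2}$.*

*Step I: the hybrids.* Let $U_j=V_j\cup\dots\cup V_{r+1}$ and $H_j=H[V_j]$. Let $p_j$ be the edge density of $H[U_j]$, so that $p_1=p$ and $p_{r+1}=0$. Define
$$Q_j=H_1+\dots+H_{j-1}+p_jJ_{U_j}.$$
Then $Q_1=pJ$ and $Q_{r+1}=H$. The increment is
$$A_j=Q_{j+1}-Q_j=H_j+E_j,\qquad E_j=p_{j+1}J_{U_{j+1}}-p_jJ_{U_j}.$$
Its entries lie in $[-1,1]$ and sum to zero. It is supported on $U_j$, and we regard it as a matrix indexed by $U_j$.

*Step II: one increment.* Write $x=x_j$ and $L=|V_j|$. By (3), $x\ge n^\epsilon$ and $L\le xn^{-\epsilon}$.

At most $L(x-1)$ pairs in $U_j$ meet $V_j$. On these, $E_j$ equals $-p_j$, and $p_j\le D/(x-1)$. On the other $\binom{x-L}2\ge x^2/4$ pairs, $E_j$ equals $\delta=p_{j+1}-p_j$. Since $A_j$ sums to zero, $\delta\binom{x-L}2$ is a difference of two numbers in $[0,DL]$. In particular $|\delta|\le4DL/x^2$. It follows that
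$$\sum_e(E_j)_e^2\le\frac{D^2L}{x-1}+\frac{4D^2L^2}{x^2}=O(n^{-\epsilon}). \tag{5}$$
The same bounds show that $A_j$ satisfies Lemma 4 with $b=2D$ and $w=5DL$.

Lemma 2(a), applied on the vertex set $U_j$, gives $\mathsf P^*_{\mu H_j}\approx\mathsf P_0$. Since $\mu\le1/2$, (5) gives
$$\chi^2(\mathsf P_{\mu A_j}\,\|\,\mathsf P_{\mu H_j})\le\prod_e\big(1+(E_j)_e^2\big)-1=o(1).$$
Hence $\mathsf P^*_{\mu A_j}\approx\mathsf P_0$.

Apply Lemma 3 to $\mu A_j$, with $s=2\lambda/\mu\le n^{-\epsilon/2}$. Since $\Lambda_d(\mu A_j)\le\Lambda_d(A_j)$, every efficient test between $\mathsf P^*_{2\lambda A_j}$ and $\mathsf P_0$ has advantage at most
$$n^{-2}+C_\epsilon D^2|V_j|\,x_j^{-3/2}. \tag{6}$$

*Step III: summation.* Given a sign matrix $X$ on $U_j$, extend it by zeros and sample from $\mathsf P^*_{\lambda Q_j+X/2}$. If $X\sim\mathsf P_0$, the output has law $\mathsf P^*_{\lambda Q_j}$. If $X\sim\mathsf P^*_{2\lambda A_j}$, it has law $\mathsf P^*_{\lambda Q_{j+1}}$, because $Q_j$ is invariant under permutations of $U_j$.

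Thus (6) bounds the advantage of a given efficient test between consecutive hybrids. For large $n$ it does so for all $j$ at once. Otherwise we could hardwire a violating index $j=j(n)$ and contradict Step II. Finally, $r\le n$ and
$$\sum_{j\le r}|V_j|\,x_j^{-3/2}\le\int_{x_{r+1}}^\infty t^{-3/2}\,dt=\frac2{\sqrt{|V_{r+1}|}}.$$
Summing (6) over $j$ proves the theorem. $\blacksquare$

## VII. Proof of Technical Results

We use one standard inequality and two elementary maps.

**Lemma 5 (Hypercontractivity [13, Chapter 10]).** *Let $g$ be a polynomial of degree at most $d$ in independent signs whose means lie in $[-1/2,1/2]$. Then $\mathbb Eg^4\le C^d(\mathbb Eg^2)^2$ for an absolute constant $C$.*

**Lemma 6 (Cloning and Gaussianization).**

*(a) For an integer $\Delta\le n^{O(1)}$, there is an efficient map from one sign $X$ to $\Delta$ signs. If $X$ is uniform, the outputs are independent and uniform. If $X=1$, they are independent with mean $1/(2\Delta)$.*

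*(b) Let $0<\nu\le1$ and $0<\theta\le\nu/\log n$. There is an efficient map that sends a uniform sign to $N(0,1)$, and a sign of mean $\nu$ to a law within total variation distance $n^{-\omega(1)}$ of $N(\theta,1)$.*

*Proof.* (a) Let $P_0$ and $P_1$ be the two target laws. Pointwise, $P_1\le(1+1/(2\Delta))^\Delta P_0\le2P_0$. Sample from $P_1$ if $X=1$ and from $2P_0-P_1$ otherwise. Both mass functions depend only on the number of positive signs, so sampling is efficient.

(b) Let $\varphi$ be the standard normal density and $I=\{y:|y-\theta/2|\le(\log n)/2\}$. Put
$$\psi(y)=\nu^{-1}\big(e^{\theta(y-\theta/2)}-1\big)\mathbf 1_I(y).$$
Then $|\psi|\le(e^{\nu/2}-1)/\nu\le1$. The reflection $y\mapsto\theta-y$ shows that $\int\psi\varphi=0$. Sample from the density $(1+X\psi)\varphi$. If $\mathbb EX=0$, the output density is $\varphi$. If $\mathbb EX=\nu$, it equals $\varphi(y-\theta)$ on $I$, and the complement of $I$ has $N(\theta,1)$-measure $n^{-\omega(1)}$. $\blacksquare$

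### A. Upper Bounds: Proof of Proposition 1

Identify matrices with their vectors of entries above the diagonal. The vector $\widehat M^{lse}-M$ lies in one of at most $n!\,2^n$ fixed subspaces $V$ of dimension at most $n$. Each is spanned by $M$ and the Toeplitz matrices with a given permutation and silent set.

The definition of least squares gives $\|\widehat M^{lse}-M\|_2^2\le2\langle Z,\widehat M^{lse}-M\rangle$. By Gaussian concentration and a union bound, with probability at least $1-e^{-t}$,
$$\|\widehat M^{lse}-M\|_2\le2\max_V\|\mathrm{Proj}_VZ\|_2\le2\sqrt n+2\sqrt{2\log(n!\,2^n)+2t}.$$
When $m=0$, write $\widehat M^{lse}=\widehat\Pi\widehat\Theta\widehat\Pi^\top$. As observed in [1], the rearrangement inequality gives $\|\widehat\Theta-\Theta\|_F\le\|\widehat M^{lse}-M\|_F$. Hence the reordering loss is at most $4\|\widehat M^{lse}-M\|_F^2$.

For the second estimator, let $\mathcal D_K$ be the Dirichlet kernel and $v_u=(e^{\mathrm iju})_{j\le n}$. Then
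$$B_{n,K}+I=\frac1{2\pi}\int_{-\pi}^{\pi}\mathcal D_K(u)\,v_uv_u^*\,du.$$
Since $\int|\mathcal D_K|=O(\log n)$, the nuclear norm of $B_{n,K}$ is $O(n\log n)$. Every $\Theta\in\mathcal T_n$ is a convex combination of band matrices and zero. Zeroing rows and columns does not increase the nuclear norm. Thus $\|M\|_*=O(n\log n)$.

The estimator $\widehat M^{svt}$ minimizes $\frac12\|Y-M'\|_F^2+3\sqrt n\|M'\|_*$. On the event $\|Z\|_{op}\le3\sqrt n$, comparison with $M'=M$ gives $\|\widehat M^{svt}-M\|_F^2\le12\sqrt n\|M\|_*$. This event has probability greater than $1/2$. Soft-thresholding is a proximal map, so it is 1-Lipschitz in the Frobenius norm. Gaussian concentration about the median completes the proof. $\blacksquare$

### B. Validation: Proof of Lemma 1

Draw independent uniform $\omega_e\in\{0,1\}$. Put $X'_e=X_e$ if $\omega_e=0$, and let $X'_e$ be a fresh uniform sign otherwise. Set $\xi_e=\omega_eX_e$.

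Apply Lemma 6(b), with $\nu=\lambda/2$, to each entry of $X'$, and run the estimator on the result. Symmetrize $\widehat M/\theta$ and clip its entries to $[0,1]$, obtaining numbers $W_e$. Let $\widehat H_0=\{e:W_e\ge c/4\}$. Obtain $\widehat H$ by deleting all edges at vertices whose degree in $\widehat H_0$ exceeds $C_1D$.

(a) Given $\pi$, the matrix $X'$ has law $\mathsf P_{\lambda H^\pi/2}$. The estimator's input is therefore within $o(1)$ of $\theta H^\pi+Z$ in total variation. Symmetrizing and clipping do not increase the error. So with probability at least $\gamma_n-o(1)$ we have $\sum_e(W_e-H^\pi_e)^2\le(1-c)h$, which gives
$$\sum_eW_e^2+ch\le2\sum_{e\in H^\pi}W_e\le2h.$$
Then $\widehat H_0$ contains at least $ch/4$ edges of $H^\pi$ and has at most $32h/c^2$ edges in all. At most $64h/(c^2C_1D)$ vertices have degree above $C_1D$. They meet at most $64h/(c^2C_1)=ch/8$ edges of $H^\pi$, so at least $ch/8$ remain.

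(b) Conditionally on $X'$ and $\widehat H$, the variables $\xi_e$ are independent and bounded by one. Bayes' rule gives
$$\mathbb E[\xi_e\mid X',\widehat H]=\frac{A_e}{2+X'_eA_e}\in[A_e/3,\ A_e].$$
The sum $T_U$ has at most $C_1D|U|$ terms. Chebyshev's inequality proves the claim. $\blacksquare$

### C. Embedding a Sparse Graph: Proof of Lemma 2

*Part (a).* The assumptions imply $x\ge n^\epsilon$. Put
$$k=\lceil\sqrt x\,n^{-\epsilon/4}\rceil,\qquad q=\lfloor x/k\rfloor,\qquad N=kq.$$
Then $x/2\le N\le x$ and $k\le N^{1/2-\epsilon/5}$. So PPC applies to circuits of size $n^{O(1)}$. Also $q\ge kn^{\epsilon/2}/8$ and $D\le kn^{-\epsilon/4}$.

Let $t=\lceil12/\epsilon\rceil$ and $\Delta=2t^2$. We first find a proper coloring $\kappa$ of $H_0$ with $k$ colors in which any two color classes span at most $\Delta$ edges. This is a relaxed form of harmonious coloring [14].

Color the vertices in turn, each uniformly among the colors not already used by its neighbors. Fix two colors and let $U$ be the union of their classes. Every vertex set $W$ satisfies $\Pr(W\subseteq U)\le(4/k)^{|W|}$. The probability that $H_0[U]$ contains a star or a matching with $t$ edges is therefore at most
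$$x(4D/k)^t+\big(16\,e(H_0)/k^2\big)^t=O(n^{-2}).$$
There are at most $k^2\le n$ pairs of colors, so some coloring avoids all these events. In a graph with no such star or matching, the vertices of a maximal matching cover all edges, so there are at most $2t^2$ edges. This proves that $\kappa$ exists.

Each color class has at most $k\Delta\le q$ non-isolated vertices. Give these vertices labels $\iota(i)\in\mathbb Z_q$ that are distinct within each class. For colors $a<b$, list the edges between their classes as $i_lj_l$, $l=1,\dots,\Delta_{ab}$, with $\kappa(i_l)=a$ and $\kappa(j_l)=b$.

Let $G$ be the input on $[k]\times\mathbb Z_q$. Clone each entry by Lemma 6(a), obtaining $G^{(1)},\dots,G^{(\Delta)}$. For each output pair $\{(a,u),(b,v)\}$ with $a<b$, choose an independent uniform $l\in[\Delta]$. If $l\le\Delta_{ab}$, set
$$X_{(a,u),(b,v)}=G^{(l)}_{(a,\,u-\iota(i_l)),\,(b,\,v-\iota(j_l))}.$$
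Add $x-N$ vertices, and fill every unassigned entry with a fresh uniform sign.

Each cloned sign can be read by at most one output entry. Under the null, the output therefore has law $\mathsf P_0$. If the clique is $\{(a,u_a):a\in[k]\}$, the output entries are again independent. The map
$$\phi(i)=\big(\kappa(i),\ u_{\kappa(i)}+\iota(i)\big)$$
is injective on the non-isolated vertices. The output has mean $\mu=1/(2\Delta^2)$ on the images of the edges of $H_0$, and mean zero elsewhere. A uniform relabeling turns its law into $\mathsf P^*_{\mu H_0}$.

*Part (b).* Let $G$ be an instance of PC on $[N]$ with clique size $k=K+1$. The output vertex set is $[\ell]\times[N]$. For $u<v$, clone $G_{uv}$ into $2\ell$ signs. Place distinct clones on the $\ell$ pairs $\{(j,u),(j,v)\}$ and on the $\ell-1$ pairs $\{(j,v),(j+1,u)\}$. Fill the other entries with fresh uniform signs.

Under the null, the output has law $\mathsf P_0$. If the clique is $u_1<\dots<u_k$, give the vertex $(j,u_i)$ the position $(j-1)k+i$. The entries are independent. The biased pairs have mean $1/(4\ell)$ and are of two kinds:

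- $\{(j,u_i),(j,u_{i'})\}$ with $i\ne i'$;
- $\{(j,u_i),(j+1,u_{i'})\}$ with $i'<i$.

These are exactly the pairs whose positions differ by at most $k-1=K$. A uniform relabeling gives the stated law. $\blacksquare$

### D. Amplification: Proof of Lemma 3

Precede the test by a uniform relabeling, which does not change its advantage. Let $f(X)\in[0,1]$ be its acceptance probability. Its multilinear extension satisfies
$$f(y)=\sum_F\hat f(F)y_F=\mathbb E_{X\sim\mathsf P_y}f(X),\qquad \sum_F\hat f(F)^2\le1.$$
The advantage is $|f(sA)-f(0)|$. Define
$$g(y)=\sum_{|F|>d}s^{|F|}\hat f(F)y_F.$$
The coefficients $\hat f(F)$ are invariant under relabeling. Therefore
$$f(sA)-f(0)=g(A)+\sum_{1\le|F|\le d}s^{|F|}\hat f(F)\,\mathbb E_\pi(A^\pi)_F.$$
By Cauchy–Schwarz, the last sum is at most $\Lambda_d(A)$ in absolute value. It remains to show $|g(A)|\le n^{-2}$. Suppose that this fails for infinitely many $n$. We use $g$ to distinguish $\mathsf P^*_A$ from $\mathsf P_0$ for those $n$.

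Under $\mathsf P_0$, Parseval's identity gives $\mathbb Eg(X)^2\le s^{2d}\le n^{-8}$. Hence $|g(X)|\le n^{-2}/10$ with probability $1-o(1)$.

Since $g$ is invariant under relabeling, $g(X)$ has the same law under $\mathsf P^*_A$ and $\mathsf P_A$. Let $X\sim\mathsf P_A$. Expand $f$ in the orthonormal product basis of $\mathsf P_{sA}$, with coefficients $c_F$ satisfying $\sum c_F^2\le1$. Evaluating this multilinear identity at $sX$ gives
$$f(sX)=\sum_Fc_F\prod_{e\in F}\frac{s(X_e-A_e)}{\sqrt{1-s^2A_e^2}}.$$
The factors are independent, with mean zero and variance at most $s^2$. Let $g_1(X)$ be the sum of the terms with $|F|>d$. Then $\mathbb Eg_1=0$ and $\mathbb Eg_1^2\le n^{-8}$.

Both $f(sX)-g(X)$ and $f(sX)-g_1(X)$ have degree at most $d$. So $g_2=g-g_1$ has degree at most $d$, and $|\mathbb Eg_2|=|g(A)|>n^{-2}$. Lemma 5 and the Paley–Zygmund inequality give
$$\Pr\big(|g_2|\ge n^{-2}/2\big)\ge\Pr\big(g_2^2\ge\tfrac14\mathbb Eg_2^2\big)\ge\tfrac9{16}C^{-d}.$$
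As $\Pr(|g_1|>n^{-2}/6)=o(1)$, we have $|g(X)|\ge n^{-2}/3$ with probability at least $C^{-d}/2$.

Finally, $g(X)$ can be computed efficiently to accuracy $n^{-3}$, with probability $1-o(1)$. Estimate $f(sX)$ by running the test on $n^7$ independent samples from $\mathsf P_{sX}$. Then subtract the $O(n^{2d})$ terms of degree at most $d$, whose coefficients are hardwired to sufficient precision. Comparing the absolute value of the result with $n^{-2}/5$ gives a test of constant advantage. This contradicts $\mathsf P^*_A\approx\mathsf P_0$. $\blacksquare$

### E. Constant-Degree Bound: Proof of Lemma 4

For a multigraph $F$ without isolated vertices, define
$$\hom(F)=\sum_{\phi:V(F)\to[x]}\ \prod_{uv\in F}A_{\phi(u)\phi(v)}.$$
Let $\operatorname{inj}(F)$ be the same sum restricted to injective maps. If $F$ has a loop, both vanish. Otherwise, suppose $F$ has $v$ vertices and $\omega$ components. Keep a spanning forest, bound the other factors by one, and sum over leaves one at a time. This gives
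$$|\hom(F)|\le w^\omega b^{v-2\omega}=(w/b)^\omega\, b^{v-\omega}. \tag{7}$$

Now let $F$ be a simple graph with at most $d$ edges. By Möbius inversion, $\operatorname{inj}(F)$ is a linear combination of the numbers $\hom(F')$, where $F'$ is obtained by identifying vertices of $F$. The number of terms and their coefficients are bounded in terms of $d$. Identifying vertices increases neither $\omega$ nor $v-\omega$. Since $w\ge b\ge1$, (7) gives
$$|\operatorname{inj}(F)|\le C_d\,w^\omega b^{v-2\omega}.$$

Write $(x)_v=x(x-1)\cdots(x-v+1)\ge(x/2)^v$. There are at most $(x)_v$ copies of $F$ on $[x]$, and each has $\mathbb E_\pi(A^\pi)_F=\operatorname{inj}(F)/(x)_v$. Their total contribution to $\Lambda_d(A)^2$ is at most
$$\frac{\operatorname{inj}(F)^2}{(x)_v}\le C_d\Big(\frac wx\Big)^{2\omega}\Big(\frac{b^2}{x}\Big)^{v-2\omega}. \tag{8}$$
If $F$ is not a matching, then $v\ge2\omega+1$, and (8) is at most $C_dw^2b^2/x^3$.

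If $F$ is a matching, then $\hom(F)=(\sum_{i,j}A_{ij})^\omega=0$. Every nontrivial identification either creates a loop or reduces the number of components. For $\omega=1$ the contribution is therefore zero. For $\omega\ge2$, the bound on $\operatorname{inj}(F)$ gains a factor $b/w$, so the contribution is at most
$$C_d(w/x)^{2\omega}(b/w)^2\le C_dw^2b^2/x^4.$$
Summing over the finitely many isomorphism classes proves the lemma. $\blacksquare$
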